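# Schwarz's theorem for all generalized Riemann derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz proved that a continuous function whose second symmetric derivative vanishes everywhere is linear. For every order and every generalized Riemann derivative, we determine exactly when the analogous uniqueness theorem holds and how much Peano differentiability it requires. We do the same for de la Vallée Poussin's theorem and, when the derivates are finite, for the monotonicity and convexity theorems. The main step is a removability theorem valid for all generalized Riemann derivatives: these statements can fail only through isolated singularities. We also extend the Verblunsky–Saks convexity theorem for the third and fourth symmetric derivatives to all orders, with no finiteness assumption.

## 1. Introduction

Fix a generalized Riemann difference of order $n\ge1$,
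$$
\Delta f(x,h)=\sum_{j=0}^m A_jf(x+a_jh),\qquad \sum_{j=0}^m A_ja_j^p=n!\,\delta_{pn}\quad(0\le p\le n).
$$
The coefficients and nodes are real, the nodes are distinct, $a_0=0$, and $A_0$ may be zero. Let $\underline Df(x)$ and $\overline Df(x)$ be the lower and upper limits of $\Delta f(x,h)/h^n$ as $h\to0$ from both sides. We call them the *derivates*, and write $Df(x)$ when they agree. The $n$th *symmetric* Riemann derivative comes from
$$
\Delta_n^sf(x,h)=\sum_{j=0}^n(-1)^j\binom nj f\bigl(x+(\tfrac n2-j)h\bigr).
$$

Throughout, $I$ is an open interval and $\partial$ is distributional differentiation. A continuous real function $f$ is *$n$-convex* if $\partial^nf\ge0$. For $n=1$ this means that $f$ is nondecreasing. For $n\ge2$ it means that $f^{(n-2)}$ exists and is convex.

Let $\mathcal P^k(I)$ be the class of continuous real functions with a finite $k$th Peano derivative at every point. That is, for each $x\in I$, $f(x+t)$ equals a polynomial in $t$ plus $o(t^k)$. In particular $\mathcal P^0(I)=C(I)$.

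### Previous results

Generalized Riemann derivatives can be studied at one point, almost everywhere, or everywhere.

At one point they are rarely equivalent to each other. Ash, Catoiu and Chin [2] classified them, and recent work treats the pointwise problem under additional regularity [7, 8]. Almost everywhere, all derivatives of a given order are equivalent on measurable functions, by Marcinkiewicz–Zygmund [12] and Ash [1].

The everywhere theory is the one needed for uniqueness of trigonometric series. Its basic questions are whether $Df=0$ forces $f$ to be a polynomial, whether $f$ can be recovered from $Df$, and whether $Df\ge0$ forces $n$-convexity. Neither the pointwise nor the almost everywhere theory answers them. The main earlier results known to me are these.

* For the symmetric derivatives of orders 1 and 2, the answers are classical. In order 2 they are the theorems of Schwarz and de la Vallée Poussin. See [20] and [18].
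* Verblunsky [17] and Saks [16] treated the symmetric derivatives of orders 3 and 4, assuming the existence of lower order derivatives.
* For arbitrary order, the problem was studied by Denjoy [6] and by Butzer and Kozakiewicz [5]. The latter use integral conditions on the difference quotients. There are also $n$-convexity criteria in terms of Peano-type derivatives; see Bullen [4].
* Humke and Laczkovich [10, 11] and Mitra and Mukhopadhyay [13] proved monotonicity and convexity theorems for particular classes of generalized differences, or under additional hypotheses.
* The differences that satisfy a mean value theorem for ordinarily differentiable functions were classified in [3, 9].

I have not been able to consult all of the older papers directly. None of the results just listed is used below.

### New results

The main theorem places no condition on the order, nodes or coefficients.

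**Theorem A.** *Let $f$ be continuous on $I$, with finite derivates outside a countable set, and let $g\in L^1_{\rm loc}(I)$. Consider either of the following situations.*

*(a) $\overline Df\ge g$ a.e., and $S$ is the complement in $I$ of the largest open set on which $\partial^nf\ge g$.*

*(b) $\underline Df\le g\le\overline Df$ a.e., and $S=\operatorname{supp}(\partial^nf-g)$.*

*Then the isolated points of $S$ are dense in $S$.*

Isolated singularities can be analysed completely. Put
$$
\kappa_p=\sum_{a_j>0}A_ja_j^p,\qquad 
\chi(s)=\sum_{j=1}^mA_j(\operatorname{sgn}a_j)^n|a_j|^s,\qquad
\Theta(s)=\frac{s(s-1)\cdots(s-n+1)}{\chi(s)}.
$$
Since $\chi(n)=n!$, the function $\Theta$ is meromorphic. For an integer $0\le k\le n-1$, consider two conditions.

* **(I$_k$)** $\kappa_p\ne0$ for every integer $p$ with $k<p\le n-1$.
* **(II$_k$)** $\Theta$ has no pole in the real interval $(k,n-1]$.

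**Theorem B (uniqueness and integration).** *The following are equivalent.*

1. *Every $f\in\mathcal P^k(I)$ with $Df=0$ everywhere is a polynomial of degree less than $n$.*
2. *Suppose $f\in\mathcal P^k(I)$ has finite derivates outside a countable set, and $\Delta f(x,h)=o(h^{n-1})$ at each point of that set. If $g\in L^1_{\rm loc}(I)$ and $\underline Df\le g\le \overline Df$ a.e., then $f$ is an $n$-fold indefinite integral of $g$.*
3. *Condition* (I$_k$) *holds.*

**Theorem C (monotonicity and convexity).** *The following are equivalent.*

1. *Every $f\in\mathcal P^k(I)$ with $0\le Df<\infty$ everywhere is $n$-convex.*
2. *Every $f\in\mathcal P^k(I)$ with finite derivates everywhere and $\overline Df\ge0$ a.e. is $n$-convex.*
3. *Conditions* (I$_k$) *and* (II$_k$) *hold.*

Here are some special cases.

* Both conditions are vacuous for $k=n-1$. In particular, **for every first order generalized Riemann derivative, a continuous function with finite nonnegative derivative everywhere is nondecreasing.**
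* For $n=2$ and continuous functions, Schwarz's theorem holds if and only if $\sum A_j|a_j|\neq0$. The convexity theorem holds if and only if $\sum A_j|a_j|^s\ne0$ for all $0<s\le1$.
* In every order, Schwarz's theorem holds for all continuous functions if exactly one negative node has a nonzero coefficient. Indeed, $\kappa_p=-\sum_{a_j<0}A_ja_j^p$ for $1\le p\le n-1$.
* For the symmetric derivative of order $n\ge2$, (I$_k$) holds exactly when $k\ge n-2$ (see Section 5).

Finiteness cannot be dropped from Theorems A and C (see Section 6). For the symmetric derivative, however, we prove convexity without it.

**Theorem D.** *Let $n\geq3$ and $\Delta=\Delta_n^s$. If $f\in\mathcal P^{n-2}(I)$ and $\underline Df\ge0$ everywhere, with $+\infty$ allowed, then $f$ is $n$-convex. The class $\mathcal P^{n-2}$ cannot be replaced by $C^{n-3}$.*

### Method

A general difference offers no maximum principle. As usual, Baire's theorem gives a perfect set $P$ on which $|\Delta f(x,h)|\le M|h|^n$. We then prove two estimates.

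Where $P$ has many well separated points at every scale, an interpolation identity bounds $\partial^nf$ weakly. Where $P$ has an isolated cluster, the two endpoints of the cluster suffice to bound $\partial^nf$ on it by a *small* multiple of the surrounding positive mass. A covering argument combines the two estimates.

### Notation

Constants $C$ depend only on $\Delta$ and on indicated parameters. Put $B_j=A_ja_j^n$, so that $\sum_{j=1}^mB_j=n!$. If $f$ is continuous on $\mathbb R$ and $u=\partial^nf$, then
$$
\partial_h^n\,\Delta f(y,h)=\sum_{j=1}^mB_j\,u(y+a_jh) \tag{1}
$$
as distributions in $h$. We set $N=n+m+2$ and $\hat\varphi(\xi)=\int\varphi(t)e^{-it\xi}\,dt$.

## 2. Two estimates

**Lemma 1 (many points).** *Let $f$ be bounded and continuous on $\mathbb R$, let $u=\partial^nf$, and suppose that*
$$
|\Delta f(y,h)|\le M|h|^n\qquad(y\in P,\ h\in\mathbb R). \tag{2}
$$
*Let $x\in\mathbb R$ and $\sigma,r_0>0$. Suppose that for each $0<r\le r_0$ the set $P\cap[x-r,x+r]$ contains $m$ points at mutual distances at least $\sigma r$. Then*
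$$
\bigl|\langle u,\varphi((\cdot-x)/r)\rangle\bigr|\le C_\sigma Mr\|\varphi\|_{C^N}
$$
*for all $0<r\le r_0$ and $\varphi\in C_c^\infty(-1,1)$.*

*Proof.* Constants in this proof may depend on $\sigma$.

**Step 1: low frequencies.** Suppose $y_1,\dots,y_m\in P\cap[-1,1]$ are $\sigma$-separated. We claim that there is $c>0$ such that
$$
|\langle u,\varphi\rangle|\le CM\|\hat\varphi\|_{C^{N-1}}
\quad\text{whenever }\hat\varphi\in C_c^\infty(-c,c). \tag{3}
$$

For smooth $G$ and $1\le k\le m$, let $\mathcal D_kG(\zeta)$ be the divided difference of $G$ at $\zeta/a_1,\dots,\zeta/a_k$. The Hermite–Genocchi formula expresses it as an integral of $G^{(k-1)}$ over a simplex. Hence $\mathcal D_kG$ is smooth, including at $\zeta=0$, and
$$
\|\mathcal D_kG\|_{C^{n+2}}\le C\|G\|_{C^{N-1}}.
$$

Consider the $m\times m$ matrix $T_{kl}(\zeta)=\mathcal D_k(e^{-iy_l\,\cdot})(\zeta)$. At $\zeta=0$ its entries are $(-iy_l)^{k-1}/(k-1)!$. By Vandermonde's formula, its determinant there is bounded away from zero. So for some $c_0>0$, depending only on $\Delta$ and $\sigma$, the inverse $T^{-1}$ exists on $[-2c_0,2c_0]$ and has $C^{n+2}$ norm at most $C$.

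Let $c=c_0/\max|a_j|$. Given $\varphi$ as in (3), define $\gamma_1,\dots,\gamma_m$ on $[-2c_0,2c_0]$ by
$$
\sum_lT_{kl}(\zeta)\gamma_l(\zeta)=\mathcal D_k\hat\varphi(\zeta)\qquad(1\le k\le m).
$$
The right sides vanish for $|\zeta|>c_0$. Thus the $\gamma_l$ extend by zero to smooth functions on $\mathbb R$, with $\|\gamma_l\|_{C^{n+2}}\le C\|\hat\varphi\|_{C^{N-1}}$. Newton's interpolation formula gives
$$
\sum_l\gamma_l(\zeta)e^{-iy_l\zeta/a_j}=\hat\varphi(\zeta/a_j)\qquad(\zeta\in\mathbb R,\ 1\le j\le m).
$$

Define Schwartz functions $\psi_l$ by $\hat\psi_l=\gamma_l$. Putting $\zeta=a_j\xi$ and inverting the Fourier transform, we obtain
$$
\varphi(t)=\sum_l|a_j|^{-1}\psi_l\bigl((t-y_l)/a_j\bigr)\qquad\text{for every }j=1,\dots,m.
$$
Pair this with $u$, multiply by $B_j$, and sum over $j$. By (1),
$$
n!\,\langle u,\varphi\rangle=(-1)^n\sum_l\int\Delta f(y_l,h)\,\psi_l^{(n)}(h)\,dh .
$$
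Since $|\psi_l^{(n)}(h)|\le C(1+|h|)^{-n-2}\|\gamma_l\|_{C^{n+2}}$, (2) gives (3).

**Step 2: all frequencies.** Apply Step 1 to $s^{-n}f(x+s\,\cdot)$. For $0<s\le r_0$ and $\hat\varphi\in C_c^\infty(-c,c)$, this gives
$$
\bigl|\langle u,\varphi((\cdot-x)/s)\rangle\bigr|\le CMs\|\hat\varphi\|_{C^{N-1}}. \tag{4}
$$

Now let $\varphi\in C_c^\infty(-1,1)$. Choose $\rho_0\in C_c^\infty(-c,c)$ equal to 1 near 0, and put $\rho_k(\xi)=\rho_0(\xi)-\rho_0(2\xi)$ for $k\ge1$. Then, with convergence in the Schwartz space,
$$
\varphi(t)=\sum_{k\ge0}\varphi_k(2^kt),\qquad 
\hat\varphi_k(\xi)=2^k\rho_k(\xi)\hat\varphi(2^k\xi).
$$
The derivatives of $\hat\varphi$ of order less than $N$ are bounded by $C(1+|\xi|)^{-N}\|\varphi\|_{C^N}$. Hence $\|\hat\varphi_k\|_{C^{N-1}}\le C\|\varphi\|_{C^N}$ uniformly in $k$. Apply (4) to $\varphi_k$ with $s=2^{-k}r$ and sum. ∎

For the second estimate, put
$$
J_0=(-\tfrac14,\tfrac54),\qquad \Omega_L=(-L,1+L)\setminus\overline{J_0},
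$$
$$
\|U\|_*=\sup\{|\langle U,\varphi\rangle|:\varphi\in C_c^\infty(J_0),\ \|\varphi\|_{C^n}\le1\},
$$
$$
e_L(F)=\max\{|\Delta F(y,h)|:y\in\{0,1\},\ |h|\le L/\max|a_j|\}.
$$

**Lemma 2 (two points).** *For every $\varepsilon>0$ there are $L\ge1$ and $C_\varepsilon$ with the following property. If $F$ is continuous on $\mathbb R$ and $U=\partial^nF$ is a finite signed measure on $\Omega_L$, then*
$$
\|U\|_*\le\varepsilon\,|U|(\Omega_L)+C_\varepsilon\, e_L(F).
$$

*Proof.* Suppose not. After normalization there are continuous $F_\nu$, with $U_\nu=\partial^nF_\nu$, such that
$$
\|U_\nu\|_*=1,\qquad |U_\nu|(\Omega_\nu)\le1/\varepsilon,\qquad e_\nu(F_\nu)\le1/\nu.
$$

**Step 1: compactness.** Let $0<b_1<\dots<b_q$ be those numbers $b$ for which $\sum_{|a_j|=b}B_j\ne0$, and call the corresponding sums $\beta_1,\dots,\beta_q$. We have $q\ge1$ because $\sum B_j=n!$.

Given $U=\partial^nF$ and $y\in\{0,1\}$, put $V(t)=U(y+t)+U(y-t)$. By (1),
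$$
\sum_{l=1}^q\beta_lV(b_lh)=\partial_h^n\bigl[\Delta F(y,h)+(-1)^n\Delta F(y,-h)\bigr]. \tag{5}
$$
(The bracket is twice the component $\Delta^\epsilon$ of [2].) Solve (5) for the term with $l=1$ and iterate finitely many times. Since $b_l/b_1>1$ for $l>1$, we obtain
$$
V(t)=\sum_\gamma c_\gamma V(\gamma t)+\partial^nR(t).
$$
Here the sum is finite, possibly empty, and every $\gamma$ is at least 6. The function $R$ is a finite linear combination of dilates of $\Delta F(y,\cdot)$. All coefficients and dilation factors depend only on $\Delta$.

For $y=0$ this says
$$
U(t)=-U(-t)+\sum_\gamma c_\gamma\bigl(U(\gamma t)+U(-\gamma t)\bigr)+\partial^nR(t).
$$
If $t\in(\frac13,2)$ and $\nu$ is large, all arguments of $U$ on the right lie in $\Omega_\nu$. Hence on $(\frac13,2)$,
$$
U_\nu=\mu_\nu+\partial^nR_\nu,
$$
where the $\mu_\nu$ are measures of uniformly bounded total variation and $R_\nu\to0$ uniformly. Taking $y=1$ and solving for $U(1-t)$ gives such a decomposition on $(-1,\frac23)$.

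These two intervals and $\mathbb R\setminus\overline{J_0}$ cover $\mathbb R$. By weak-* compactness, a subsequence of $U_\nu$ converges in distributions to a **finite signed measure** $U$ on $\mathbb R$.

Split the test functions defining $\|\cdot\|_*$ between the two intervals, using a fixed partition of unity. The resulting families are bounded in $C^n$, and so are precompact in the uniform norm by Arzelà–Ascoli. Weak-* convergence of the measures is therefore uniform on them. It follows that $\|U_\nu-U\|_*\to0$, so $\|U\|_*=1$.

**Step 2: the limit is zero.** For $y\in\{0,1\}$, the finite even measure $V(t)=U(y+t)+U(y-t)$ satisfies $\sum_l\beta_lV(b_l\,\cdot)=0$, by passage to the limit in (5). Integrating $h^{i\tau}$ over $h>0$ gives
$$
\Bigl(\sum_l\beta_lb_l^{-1-i\tau}\Bigr)\int_{(0,\infty)}t^{i\tau}\,dV(t)=0\qquad(\tau\in\mathbb R).
$$
The first factor has isolated zeros and the second is continuous. So the second vanishes identically. By uniqueness of Fourier transforms in the variable $\log t$, we get $V=0$ away from the origin.

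Thus, for Borel sets $E$, we have $U(-E)=-U(E)$ if $0\notin E$, and $U(2-E)=-U(E)$ if $1\notin E$. Consequently
$$
U(E+2)=U(E)\qquad\text{if }0,-1\notin E.
$$
For bounded $E\subset(0,\infty)$ this gives $U(E)=U(E+2k)\to0$ as $k\to\infty$, because $U$ is finite. For bounded $E\subset(-\infty,1)$ it gives $U(E)=U(E-2k)\to0$. Hence $U=0$, a contradiction. ∎

## 3. Proof of Theorem A

**Proposition 3.** *Let $f$ be bounded and continuous on $\mathbb R$, and let $0\le g\in L^1(\mathbb R)$. Let $P$ be a compact perfect subset of an open interval $J$, and assume (2). If $w=\partial^nf+g$ is nonnegative on $J\setminus P$, then*
$$
w\ge-C(M+g)\quad\text{on }J.
$$

*Proof.* Write $u=\partial^nf$ and $d\lambda=(M+g)\,dt$. On $J\setminus P$, the distribution $w$ is a positive Radon measure.

Fix $\psi\in C_c^\infty(J_0)$ with $0\le\psi\le1$ and $\psi=1$ near $[0,1]$. Choose $C_\psi$ such that $\|\psi\Phi\|_{C^n}\le C_\psi$ whenever $\|\Phi\|_{C^n(J_0)}\le2$. Let $L$ be given by Lemma 2 for $\varepsilon=1/(2C_\psi)$.

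A *cluster* is an interval $Q=[z,z+d]$, with $d>0$ and both endpoints in $P$, such that
$$
P\cap(z-3Ld,\ z+d+3Ld)\subset Q.
$$
For a cluster put
$$
Q^*=(z-Ld,\ z+d+Ld),\qquad \psi_Q(t)=\psi((t-z)/d).
$$
Call a smooth function $\Phi$ *$\tau$-flat on $Q$* if $\Phi(z)>0$ and
$$
\bigl\|\Phi(z+d\,\cdot)/\Phi(z)-1\bigr\|_{C^n[-L,1+L]}\le\tau .
$$
Fix $\tau>0$, depending only on $n$ and $N$, so small that a product of $N+1$ functions that are $\tau$-flat on $Q$ is $\frac12$-flat on $Q$.

**Step 1: one cluster.** We claim that if $\overline{Q^*}\subset J$ and $\Phi$ is $\frac12$-flat on $Q$, then
$$
\langle w,\Phi\psi_Q\rangle+\int_{Q^*\setminus P}\Phi(1-\psi_Q)\,dw\ \ge\ -C\int_{Q^*}\Phi\,d\lambda. \tag{6}
$$

Let $G$ be the $n$-fold integral from 0 of $g(z+d\,\cdot)$, and put $F=d^{-n}f(z+d\,\cdot)+G$. Then $\partial^nF=w(z+d\,\cdot)$, which is a finite positive measure on $\Omega_L$. On $[-L,1+L]$ we have $|G|\le Cd^{-1}\int_{Q^*}g$. Together with (2) at the endpoints of $Q$, this gives $e_L(F)\le C\lambda(Q^*)/d$. By Lemma 2,
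$$
|\langle w,\Phi\psi_Q\rangle|\le d\,C_\psi\Phi(z)\|\partial^nF\|_*
\le\tfrac12\Phi(z)\,w(z+d\,\Omega_L)+C\Phi(z)\lambda(Q^*).
$$
Since $\psi_Q=0$ on $z+d\,\Omega_L$ and $\Phi\ge\Phi(z)/2$ on $Q^*$, (6) follows.

**Step 2: decomposition of $P$.** We must prove
$$
\langle w,\phi\rangle\ge-C\int\phi\,d\lambda \tag{7}
$$
for every nonnegative $\phi\in C_c^\infty(J)$. By adding a small multiple of a fixed test function and passing to the limit, we may assume $\phi>0$ on $P$.

Choose $\eta>0$ so small that, for every cluster $Q$ of length less than $\eta$, we have $\overline{Q^*}\subset J$ and $\phi$ is $\tau$-flat on $Q$. Call these clusters *small*.

If two clusters meet, the endpoints of the shorter lie in the longer, so they are nested. A cluster strictly containing another is at least $1+3L$ times as long. Hence every small cluster lies in a maximal small cluster.

Let $\mathcal Q$ be the family of maximal small clusters. Distinct members, of lengths $d$ and $d'$, are at distance at least $3L\max(d,d')$. So the intervals $Q^*$, $Q\in\mathcal Q$, are pairwise disjoint. Each $Q\cap P$ is relatively open in $P$, and therefore
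$$
X=P\setminus\bigcup_{Q\in\mathcal Q}Q
$$
is compact, possibly empty. For $Q\in\mathcal Q$ of length $d$,
$$
\operatorname{dist}(Q^*,X)\ge2Ld. \tag{8}
$$

Put $R=6L+1$. If $x\in X$ and $0<r<\eta/2$, there is $y\in P$ with $r<|y-x|\le Rr$. Otherwise the convex hull of $P\cap[x-r,x+r]$ would be a small cluster containing $x$; it is nondegenerate because $P$ is perfect.

Hence, for $0<r\le\eta/2$, we can choose $y_0,\dots,y_{m-1}\in P$ with
$$
R^{-1}(2R)^{-l}r<|y_l-x|\le(2R)^{-l}r .
$$
These points are $(2R)^{-m}r$-separated. So **Lemma 1 applies at every $x\in X$**, with $r_0=\eta/2$ and with a constant depending only on $\Delta$.

**Step 3: a cutoff around $X$.** Let $0<r<\min(1,\eta/14)$, and write $X_r$ for the open $r$-neighbourhood of $X$. Choose a smooth $\theta$ with
$$
0\le\theta\le1,\qquad \theta=0\text{ on }X_r,\qquad\theta=1\text{ off }X_{2r},\qquad|\theta^{(k)}|\le Cr^{-k}\quad(k\le N).
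$$
If $X$ is empty, then $\theta=1$.

The compact set $P\setminus X_r$ is covered by the disjoint relatively open sets $Q\cap P$. So the family $\mathcal Q'$ of members of $\mathcal Q$ that meet it is finite. Call $Q\in\mathcal Q'$ *good* if $\theta$ is $\tau$-flat on $Q$, and *bad* otherwise.

Let $Q=[z,z+d]$ be bad. Then $Q^*$ meets $X_{2r}$. By (8), $Ld\le r$, and so $Q^*\subset X_{5r}$. Also
$$
\|\theta(z+d\,\cdot)-\theta(z)\|_{C^N[-L,1+L]}\le Cd/r .
$$
Since $Q$ is bad, this forces $\theta(z)\le Cd/r$. Therefore $\|\theta(z+d\,\cdot)\|_{C^N[-L,1+L]}\le Cd/r$, and
$$
|(\theta^N\psi_Q)^{(k)}|\le Cd^{-k}(d/r)^N\le Cr^{-k}\qquad(0\le k\le N).
$$
The functions $\psi_Q$ have disjoint supports. Hence the nonnegative smooth function
$$
\omega=1-\theta^N+\sum_{Q\text{ bad}}\theta^N\psi_Q
$$
vanishes off $X_{5r}$ and satisfies $|\omega^{(k)}|\le Cr^{-k}$ for $k\le N$.

**Step 4: conclusion.** Put $\Phi=\phi\theta^N$. It is $\frac12$-flat on every good cluster, and
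$$
\phi=\phi\omega+\sum_{Q\text{ good}}\Phi\psi_Q+\Phi\Bigl(1-\sum_{Q\in\mathcal Q'}\psi_Q\Bigr).
$$
The last term is nonnegative and vanishes near $P$. Its pairing with $w$ is therefore at least
$$
\sum_{Q\text{ good}}\int_{Q^*\setminus P}\Phi(1-\psi_Q)\,dw.
$$
Using (6), the disjointness of the $Q^*$, and $g\phi\omega\ge0$, we obtain
$$
\langle w,\phi\rangle\ge\langle u,\phi\omega\rangle-C\int\phi\,d\lambda. \tag{9}
$$

Take a partition of unity $\zeta_l(t)=\zeta(t/r-l)$, $l\in\mathbb Z$, with a fixed $\zeta\in C_c^\infty(-1,1)$. Only $O(1/r)$ of the functions $\phi\omega\zeta_l$ are nonzero. Each of these is supported in $(x_l-7r,x_l+7r)$ for some $x_l\in X$. After rescaling this interval to $(-1,1)$, the function has $C^N$ norm at most $C\phi(lr)+O(r)$. The $O$-constants may depend on $\phi$ and $P$, but $C$ does not. Lemma 1 gives
$$
|\langle u,\phi\omega\rangle|\le CM\,r\sum_l\phi(lr)+O(Mr).
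$$
As $r\to0$, the right side tends to $CM\int\phi$. Together with (9), this proves (7). ∎

**Proposition 4.** *Let $f$ be continuous on $I$, with finite derivates outside a countable set. Let $g\in L^1_{\rm loc}(I)$ and $\overline Df\ge g$ a.e. Suppose $S\subset I$ is nonempty, relatively closed and without isolated points, and that $\partial^nf\ge g$ on $I\setminus S$. Then $\partial^nf\ge g$ on some open interval that meets $S$.*

*Proof.* After shrinking $I$, we may assume that $g\in L^1(I)$ and that $f$ extends to a bounded continuous function on $\mathbb R$. The relatively closed sets
$$
S_M=\{y\in S:|\Delta f(y,h)|\le M|h|^n\text{ for all }h\in\mathbb R\},\qquad M\in\mathbb N,
$$
cover all but countably many points of $S$. Single points are nowhere dense in $S$. By Baire's theorem, there are $M$ and an open interval $J_1\subset I$ with $\emptyset\ne S\cap J_1\subset S_M$.

If $S\cap J_1$ contains an open interval $J$, then $|\partial^nf|\le M$ on $J$, because $h^{-n}\Delta f(\cdot,h)\to\partial^nf$ in distributions. Otherwise choose an open interval $J$ that meets $S$ and has its endpoints in $J_1\setminus S$. Then $P=S\cap J$ is compact and perfect, and Proposition 3 applies with $|g|\mathbf 1_I$ in place of $g$.

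In both cases $\partial^nf$ is bounded below on $J$ by an integrable function. It is therefore a signed Radon measure $v\,dt+\mu$ on $J$, with nonnegative singular part $\mu$.

Now $f$ is an $(n-1)$-fold integral of a function of locally bounded variation whose derivative is $v$ a.e. At each point where that derivative exists, $f$ has a Taylor expansion of order $n$. The moment conditions on $\Delta$ then give $Df=v$ a.e. Hence $v\ge g$ a.e., and $\partial^nf\ge g$ on $J$. ∎

*Proof of Theorem A.* If the conclusion fails, we can shrink $I$ so that $S$ is nonempty and has no isolated points. In case (a), Proposition 4 contradicts the definition of $S$.

In case (b), apply Proposition 4 to $(f,g)$. Then apply it to $(-f,-g)$ on the resulting interval. We find an open interval meeting $S$ on which $\partial^nf=g$, again a contradiction. ∎

## 4. Proofs of Theorems B and C

Write $t_+=\max(t,0)$. For $1\le p\le n-1$ and $f(t)=t_+^p$, the moment conditions give
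$$
\Delta f(0,h)=(\operatorname{sgn}h)\,\kappa_ph^p. \tag{10}
$$
In the counterexamples below we assume, after a translation, that $0\in I$.

**Lemma 5.** *Assume* (I$_k$)*. Let $f$ be continuous near $0$, with a $k$th Peano derivative at $0$ and with $\Delta f(0,h)=o(h^{n-1})$. Suppose that on a punctured neighbourhood of $0$, $\partial^nf$ equals a finite signed measure $\mu$ with $\mu(\{0\})=0$. Then $\partial^nf=\mu$ on a full neighbourhood of $0$.*

*Proof.* Let $G$ be the $n$-fold integral of $\mu$ from 0. It is continuous; when $n=1$, this is because continuity of $f$ excludes atoms. Also $G(t)=o(|t|^{n-1})$. Near 0,
$$
f(t)=G(t)+\pi(t)+\sum_{p=1}^{n-1}c_pt_+^p,
$$
where $\pi$ is a polynomial of degree less than $n$. Peano differentiability gives $c_p=0$ for $p\le k$. By (10), $\sum_{p>k}c_p\kappa_ph^p=o(h^{n-1})$ as $h\downarrow0$. So (I$_k$) gives $c_p=0$ for the remaining $p$. ∎

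*Proof of Theorem B.* Assume (I$_k$), and let $f,g$ be as in statement 2. By Lemma 5, $\operatorname{supp}(\partial^nf-g)$ has no isolated point. By Theorem A(b), it is empty. Thus 3 implies 2, and clearly 2 implies 1.

If $\kappa_p=0$ for some $k<p\le n-1$, then $t_+^p\in C^k$ has $D$-derivative zero everywhere, by (10). Thus 1 implies 3. ∎

*Proof of Theorem C.* Clearly 2 implies 1.

**1 implies 3.** If (I$_k$) fails at $p$, one of the functions $\pm t_+^p$ contradicts statement 1.

Suppose that $\Theta$ has a pole at $s_0\in(k,n-1]$. If $s_0$ is not an integer, then $\chi(s_0)=0$, and we take
$$
f(t)=\pm(\operatorname{sgn}t)^n|t|^{s_0}.
$$
If $s_0$ is an integer, then $\chi(s_0)=\chi'(s_0)=0$, and we take
$$
f(t)=\pm(\operatorname{sgn}t)^n|t|^{s_0}\log|t|,\qquad f(0)=0.
$$
In both cases $f\in C^k$ and $\Delta f(0,h)=0$ for all $h$. With the appropriate sign, $f^{(n)}(t)=c|t|^{s_0-n}$ for $t\neq0$, where $c>0$. So $0\le Df<\infty$ everywhere. But $|t|^{s_0-n}$ is not integrable near 0, so $\partial^nf$ is not a positive Radon measure. Thus $f$ is not $n$-convex.

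**3 implies 2.** By Theorem A(a), it suffices to show that if $u=\partial^nf$ is nonnegative on a punctured neighbourhood of a point, then it is nonnegative near that point. Take the point to be 0. By Lemma 5, it suffices to show that $u$ has finite mass on a punctured neighbourhood of 0.

Subtract the Taylor polynomial of degree $k$ and multiply by a cutoff. We may then assume that $f\in C_c(\mathbb R)$, $f(0)=0$, $f(t)=o(|t|^k)$, and $u\ge0$ on $0<|t|<\delta$. Put
$$
H(t)=f(t)+(-1)^nf(-t),\qquad \mathcal M(s)=\int_0^\infty H(t)t^{-s-1}\,dt .
$$
The function $\mathcal M$ is holomorphic for $\operatorname{Re}s<k$, and $(k-s)\mathcal M(s)\to0$ as $s\uparrow k$.

For $h>0$,
$$
\sum_{j=1}^mA_j(\operatorname{sgn}a_j)^nH(|a_j|h)=\Delta f(0,h)+(-1)^n\Delta f(0,-h).
$$
This is $O(h^n)$ as $h\downarrow0$ and vanishes for large $h$. Taking Mellin transforms shows that $\chi\mathcal M$ extends holomorphically to $\operatorname{Re}s<n$. Therefore
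$$
Z(s)=s(s-1)\cdots(s-n+1)\mathcal M(s)=\Theta(s)\,(\chi\mathcal M)(s)
$$
is meromorphic there. It has no pole on $(-\infty,k]$, by the two properties of $\mathcal M$ noted above. It has none on $(k,n-1]$, by (II$_k$).

On $(0,\delta)$, $V=\partial^nH=u(t)+u(-t)$ is a positive measure. Choose $\zeta\in C_c^\infty(-\delta,\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ near 0. For $\operatorname{Re}s<0$,
$$
W(s):=\int_{(0,\delta)}\zeta(t)t^{n-1-s}\,dV(t)
=(-1)^n\int_0^\infty H(t)\bigl(\zeta(t)t^{n-1-s}\bigr)^{(n)}dt .
$$
To justify this, insert the factor $1-\zeta(t/\epsilon)$ before integrating by parts. Since $H$ is bounded, the right side changes by $O(\epsilon^{-\operatorname{Re}s})$. Fatou's lemma for real $s$ gives absolute convergence of $W$, and dominated convergence gives the identity.

It follows that $W-Z$ extends to an entire function. In the variable $-\log t$, $W$ is a Laplace transform of a positive measure. Landau's theorem [19, Ch. II, §5] says that such a transform is singular at the real point of its abscissa of convergence, if that abscissa is finite.

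Since $Z$ is holomorphic near every real $s\le n-1$, the integral $W(s)$ converges at $s=n-1$. So $V$ has finite mass near 0, and hence so does $u$ on a punctured neighbourhood of 0. ∎

## 5. The symmetric Riemann derivative

In this section $\Delta=\Delta_n^s$ and $n\ge2$. Let $K$ be the centred B-spline, that is, the $n$-fold convolution power of $\mathbf 1_{[-1/2,1/2]}$. For smooth $f$,
$$
\Delta f(x,h)=h^n\int f^{(n)}(x+ht)K(t)\,dt .
$$
The function $K$ is even, of class $C^{n-2}$, piecewise polynomial of degree at most $n-1$, and nonincreasing on $[0,\infty)$.

We have $\kappa_{n-1}=(n-1)!\,K(0)>0$. For $n\ge3$, symmetry gives $2\kappa_{n-2}=\sum A_ja_j^{n-2}=0$. So (I$_k$) holds exactly when $k\ge n-2$. The functions $\pm t_+^{n-2}\in C^{n-3}$ prove the last assertion of Theorem D.

We use the following theorem of Oliver [14]. *A Peano derivative that exists finitely throughout an interval has the Darboux property. If it is bounded above or below on an interval, it is the ordinary derivative of the same order there.*

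*Proof of Theorem D.* Let $v$ be the $(n-2)$th Peano derivative of $f$. By Oliver's theorem it suffices to show that $v$ is convex. By adding $\epsilon x^n$ to $f$ and then letting $\epsilon\downarrow0$, we may assume $\underline Df>0$ everywhere.

**Step 1: a monotone mean.** Put $q(t)=-K'(t)/t$. This function is even, nonnegative, bounded and compactly supported, and $c=\int q>0$.

Away from 0, $q$ is $C^{n-3}$ and piecewise smooth. Near 0, $K$ is an even polynomial if $n$ is odd, and an even polynomial plus a multiple of $|t|^{n-1}$ if $n$ is even. It follows that $\rho=(-1)^n\partial^{n-2}q$ is a finite signed measure. For small $h>0$ define
$$
T(x,h)=h^{2-n}\int f(x+ht)\,d\rho(t).
$$
This is continuous in $(x,h)$.

If $f$ is smooth, then $T(x,h)=\int f^{(n-2)}(x+ht)q(t)\,dt$, and
$$
\partial_hT(x,h)=-\int f^{(n-1)}(x+ht)K'(t)\,dt=h^{1-n}\Delta f(x,h).
$$
By locally uniform approximation, the integrated identity
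$$
T(x,h_2)-T(x,h_1)=\int_{h_1}^{h_2}h^{1-n}\Delta f(x,h)\,dh\qquad(0<h_1<h_2) \tag{11}
$$
holds for all continuous $f$.

The Peano expansion at $x$ gives $T(x,h)\to cv(x)$ as $h\downarrow0$. By (11), for each $x$ and all sufficiently small $h>0$,
$$
cv(x)<T(x,h). \tag{12}
$$

**Step 2: semicontinuity.** Let $S$ be the relatively closed set of points having no neighbourhood on which $v$ is convex. Suppose $S\ne\emptyset$. By Baire's theorem, there are $\delta>0$ and an open interval $J$ meeting $S$ such that $\Delta f(x,h)\ge0$ for all $x\in S\cap J$ and $0<h<\delta$. By (11),
$$
cv(x)=\inf_{0<h<\delta}T(x,h)\qquad(x\in S\cap J).
$$
So the restriction of $v$ to $S\cap J$ is upper semicontinuous.

On each component of $J\setminus S$, $v$ is convex and therefore has one-sided limits, possibly infinite, at the endpoints. At an endpoint lying in $J$, the Darboux property forces this limit to equal the value of $v$. If both endpoints lie in $J$, then $v$ is bounded on the component by the larger endpoint value. These facts show that $v$ is upper semicontinuous on all of $J$.

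**Step 3: the maximum principle.** In particular, $v$ is locally bounded above on $J$. By Oliver's theorem, $v=f^{(n-2)}$ there in the ordinary sense. Locally, $f^{(n-3)}$ is then monotone up to a linear function, so $v$ is locally integrable.

An everywhere differentiable function with integrable derivative is absolutely continuous [15, Theorem 7.21]. Hence $v=\partial^{n-2}f$ on $J$, and (12) becomes
$$
cv(x)<\int v(x+ht)q(t)\,dt\qquad(x\in J,\ h>0\text{ small}).
$$
Since $q$ is even and nonnegative, $v-\ell$ has no local maximum in $J$ for any affine $\ell$. Being upper semicontinuous, $v-\ell$ therefore attains its maximum over each compact subinterval at an endpoint. So $v$ is convex on $J$, contradicting $S\cap J\ne\emptyset$. ∎

Theorem A also gives a uniqueness theorem for Riemann summation of every order $n\ge3$.

**Corollary 6.** *Let $n\ge3$ and $c_l=o(|l|)$ as $|l|\to\infty$. Suppose that*
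$$
g(x)=\lim_{h\to0}\Bigl[c_0+\sum_{l\ne0}c_le^{ilx}\Bigl(\frac{\sin lh}{lh}\Bigr)^n\Bigr]
$$
*exists and is finite for every $x$, and that $g\in L^1(0,2\pi)$. Then the $c_l$ are the Fourier coefficients of $g$. The hypothesis $o(|l|)$ cannot be replaced by $O(|l|)$.*

*Proof.* Taking real and imaginary parts, we may assume that the series is real. The function
$$
f(x)=\frac{c_0x^n}{n!}+\sum_{l\ne0}\frac{c_l}{(il)^n}e^{ilx}
$$
is continuous, and the bracket above equals $(2h)^{-n}\Delta f(x,2h)$. Thus $Df=g$.

The periodic distribution $\partial^nf-g$ has Fourier coefficients $o(|l|)$. If it is nonzero, Theorem A gives an isolated point $x$ of its support. Multiplication by a smooth periodic cutoff preserves the bound $o(|l|)$, which excludes derivatives of Dirac masses. So near $x$ the distribution equals $b\delta_x$ for some $b\ne0$. Then
$$
\Delta f(x,h)=bK(0)h^{n-1}+o(h^{n-1})\qquad(h\downarrow0),
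$$
contradicting the finiteness of $Df(x)$.

Finally, $\sum_{l\ge1}l\sin lx$ is an odd periodic distribution supported on $2\pi\mathbb Z$. Its Riemann means of order $n$ tend to zero at every point. ∎

## 6. Sharpness

**Finiteness is needed in Theorems A and C, even for $n=1$.** For $L>1$ consider the first order difference
$$
\Delta f(x,h)=\frac{f(x+Lh)-f(x-Lh)}{L}-\frac{f(x+h)-f(x-h)}2 .
$$
Let $-f$ be the Cantor function, $\mu$ the Cantor measure, and $\beta=\log2/\log3$. There is an absolute constant $c\ge1$ such that
$$
c^{-1}r^\beta\le\mu([x-r,x+r])\le cr^\beta
$$
for $x$ in the Cantor set and $0<r\le1$. At such $x$, for small $h>0$,
$$
\Delta f(x,h)\ge\Bigl(\frac1{2c}-cL^{\beta-1}\Bigr)h^\beta .
$$
The difference is odd in $h$. So for large $L$ we have $Df=+\infty$ on the Cantor set and $Df=0$ elsewhere. Yet $f$ is nonconstant and nonincreasing, and the set $S$ of Theorem A(a), with $g=0$, is the Cantor set.

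**The set $S$ in Theorem A can be uncountable.** Take $\Delta=\Delta_3^s$. Let $x_1,x_2,\dots$ be the midpoints of the bounded gaps of the Cantor set $P$, and put
$$
f(t)=\sum_l2^{-l}\operatorname{dist}(x_l,P)^4\,(t-x_l)_+ .
$$
Off $P$ we have $Df=0$, by (10) and $\kappa_1=0$. At $x\in P$, only terms with $|x_l-x|\le\frac32|h|$ contribute to $\Delta f(x,h)$, so $\Delta f(x,h)=O(|h|^5)$. Thus $Df=0$ everywhere, while $\operatorname{supp}\partial^3f$ contains $P$.

**Uniqueness does not imply the convexity theorem.** The second order difference
$$
\tfrac1{14}\bigl[f(x+4h)-2f(x+h)+2f(x)-2f(x-h)+f(x-4h)\bigr]
$$
has $\kappa_1=1/7$ and $\chi(s)=(4^s-2)/7$. By Theorem B, it satisfies Schwarz's theorem for all continuous functions. But $\chi(\frac12)=0$, and the nonconvex function $-\sqrt{|x|}$ has a finite nonnegative derivative in this sense at every point.
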